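# Wandering domains beyond the Carathéodory class, and prescribed shapes at the minimal growth rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an entire function with a bounded simply connected wandering domain that is not a Carathéodory domain, answering a question of Martí-Pete, Rempe and Waterman. Such a domain must be fast escaping, and this completes the characterisation of the shapes of bounded oscillating wandering domains. We then realise every Carathéodory domain as an escaping wandering domain of an entire function with
$$\log M(r,f)\sim \frac{\log r\cdot\log\log\log r}{\log 2}.$$
This rate is optimal, including the constant. The construction also shows that every Jordan curve is a component of the Julia set of a transcendental entire function.

## 1. Introduction

We write $F(f)$ and $J(f)$ for the Fatou and Julia sets of an entire function $f$. We put $M(r)=M(r,f)=\max_{|z|=r}|f(z)|$ and $\log_3=\log\log\log$.

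A compact set is *full* if its complement is connected, and $\operatorname{fill}(X)$ is the union of a compact set $X$ with its bounded complementary components. A bounded domain $U$ is a *Carathéodory domain* if $\partial U=\partial\operatorname{fill}(\overline U)$. Such a domain is a component of the interior of $\operatorname{fill}(\overline U)$.

### Known results

Boc Thaler [BT] proved that every bounded domain $U$ with $U=\operatorname{int}\overline U$ and $\mathbb C\setminus\overline U$ connected is a wandering domain of an entire function. The iterates are univalent on $U$, and $U$ can be made escaping or oscillating. All these domains are Carathéodory domains.

Martí-Pete, Rempe and Waterman [MRW1, Theorem 1.7] showed that for every full compact set $K$ there is an entire $f$ with $\partial K\subset J(f)$ for which every component of $\operatorname{int}K$ is a wandering domain, escaping or oscillating as desired. This realises all Carathéodory domains. They left two questions open.

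* **(Q1)** Is every bounded simply connected Fatou component of a transcendental entire function a Carathéodory domain? See [MRW1, Question 1.16].
* **(Q2)** Can the components of $\partial K$ be made components of $J(f)$? See [MRW1, Remark 1.9(i)]. According to [MRW2], this was unknown even for the unit circle. The constructions in [MRW2, EMR] achieve it using poles.

These constructions give no bound on the growth of $f$. Glücksam and Pardo-Simón [GP] realised every bounded simply connected domain with *analytic* boundary by a function of any prescribed order in $(0,1)$. A simply connected wandering domain for a function of order zero, without prescribed shape, appears in [S]; see also [Be2].

### New results

A point $z$ is *fast escaping* if, for some $l$, we have $|f^{n+l}(z)|\ge M^n(R)$ for all $n$. Here $M^n$ is the $n$-th iterate of $M$, and $R$ is any sufficiently large number.

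**Theorem 1.**

(a) *There is a transcendental entire function with a bounded simply connected wandering domain that is not a Carathéodory domain.*

(b) *A bounded Fatou component of a transcendental entire function that is not a Carathéodory domain is a fast escaping wandering domain.*

(c) *A bounded domain is an oscillating wandering domain of some entire function if and only if it is a Carathéodory domain.*

Part (a) answers (Q1) negatively. Part (c) follows at once from (b) and [MRW1, Theorem 1.7]. The next theorem answers (Q2) positively.

**Theorem 2.** *Let $K\neq\emptyset$ be a full compact set. There is a transcendental entire function $f$ such that:*

(a) *the sets $f^n(K)$ are pairwise disjoint and tend to infinity, and each $f^n$ is univalent near $K$;*

(b) *$\partial K\subset J(f)$, and every component of $\operatorname{int}K$ is a wandering domain;*

(c) *every component of $\partial K$ is a component of $J(f)$;*

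(d) $\displaystyle\limsup_{r\to\infty}\frac{\log M(r,f)}{\log r\,\log_3 r}\le\frac1{\log 2}$.

**Theorem 3.** *If a transcendental entire function $f$ has a simply connected Fatou component containing a point with unbounded orbit, then*
$$\liminf_{r\to\infty}\frac{\log M(r,f)}{\log r\,\log_3 r}\ge\frac1{\log 2}.$$

Theorem 3 covers all escaping and oscillating simply connected wandering domains. By the recent preprints [DPU, PRW], which we do not otherwise use, there are no other simply connected wandering domains.

**Corollary.** *Every Carathéodory domain, in particular every domain in Boc Thaler's theorem, is an escaping wandering domain with univalent iterates of an entire function satisfying $\log M(r,f)\sim\log r\,\log_3r/\log2$. Every Jordan curve is a component of the Julia set of a transcendental entire function with this growth.*

Thus prescribing the shape requires no more growth than having a simply connected wandering domain at all. We do not classify the non-Carathéodory shapes that occur, and we give no upper growth bound in the oscillating case.

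## 2. Preliminaries

Let $f$ be transcendental entire. For a Fatou component $U$, let $U_n$ be the Fatou component containing $f^n(U)$. We use the following known facts.

* **(F1)** $J(f)$ is unbounded. If an open set $G$ meets $J(f)$, then every sufficiently large circle centred at $0$ lies in some $f^m(G)$. If $U$ is bounded, then $f^n:U\to U_n$ is proper, so $U_n$ is bounded. See [Be1, BRS].
* **(F2)** Multiply connected Fatou components are wandering, and if $f$ has one, then all its Fatou components are bounded [Ba1].
* **(F3)** Let $U$ be a multiply connected Fatou component, $D\subset U$ open and $\zeta\in D$. There is $\alpha>0$ such that $f^n(D)\supset\{|f^n(\zeta)|^{1-\alpha}<|z|<|f^n(\zeta)|^{1+\alpha}\}$ for all large $n$ [BRS, Theorem 1.2].

If $\varphi$ maps the unit disc $\mathbb D$ holomorphically into a simply connected domain $G\ne\mathbb C$, then the Schwarz lemma and Koebe's theorems give
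$$|\varphi(w)-\varphi(0)|\le\frac{4|w|}{(1-|w|)^2}\operatorname{dist}(\varphi(0),\partial G).\tag{1}$$

**Lemma 4.** *Let $U$ be a simply connected Fatou component, $\zeta\in U$ and $p\in J(f)$. Then the functions $(f^n-p)/(f^n(\zeta)-p)$ are locally uniformly bounded in $U$.*

*Proof.* Each $U_n$ is simply connected. Otherwise $f^n:U\to U_n$ would be proper by (F1) and (F2), contradicting the Riemann–Hurwitz formula. Apply (1) to $f^n$ composed with a Riemann map of $U$ centred at $\zeta$, and use $\operatorname{dist}(f^n(\zeta),\partial U_n)\le|f^n(\zeta)-p|$. ∎

## 3. Proof of Theorem 1

### Part (b)

Put $K_n=\operatorname{fill}(\overline{U_n})$. Then $\partial K_n\subset\partial U_n\subset J(f)$. Since $\partial f(K_n)\subset f(\partial K_n)\subset\overline{U_{n+1}}$, we have $f(K_n)\subset K_{n+1}$. By hypothesis, $\operatorname{int}K_0$ contains a point of $\partial U\subset J(f)$.

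If $U_{n+1}$ met $K_n$, it would lie in $K_n$, because it avoids $\partial K_n$. Then $f(K_n)\subset K_{n+1}\subset K_n$, and the iterates would be uniformly bounded on $K_0$. This is impossible, so
$$U_{n+1}\cap K_n=\emptyset\quad\text{for all }n.$$

Suppose that $D(0,4r)\subset K_n$. Then $f(D(0,4r))$ lies in a component $G$ of $\operatorname{int}K_{n+1}$, and $G$ is simply connected. By (1),
$$M(2r)-|f(0)|\le8\operatorname{dist}(f(0),\partial G).$$
Since $M(2r)/M(r)\to\infty$, it follows that $D(0,4M(r))\subset K_{n+1}$, provided $r\ge R$ and $R$ is large.

By (F1), some $K_m$ contains $D(0,4R)$. Hence $|f^{m+n+1}|\ge4M^n(R)$ on $U$ for all $n$. So $U$ is fast escaping. It is wandering because the bounded sets $U_n$ tend to infinity. ∎

### Part (a)

We use successive Runge approximation, as in [EL, BT]. The new point is to place a long spiral in the Fatou set at each step, so that its pullback nearly closes up around a fixed disc.

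We choose radii $r_n$ inductively, with
$$\rho_{-1}=1,\qquad r_0=6,\qquad b_n=\rho_{n-1}+2,\qquad r_n>b_n+2,\qquad\rho_n=r_n^2.$$
Put $B_n=D(b_n,1)$. We also choose continua $X_n\ni b_0$. An entire function $h$ *satisfies* $(C_j)$ if:

1. $|h|<r_{j+1}$ on $\overline D(0,r_j)$, and $|h|>\rho_{j+1}$ on $\{|z|=\rho_j\}$;
2. $h(\overline{B_j})\subset B_{j+1}$;
3. $h^i(X_j)\subset D(0,\rho_j)$ for $0\le i\le j$, and $h^{j+1}(X_j)\subset B_{j+1}$.

This condition is open in the supremum norm on $\overline D(0,\rho_j)$.

We construct polynomials $f_n$ satisfying $(C_j)$ for all $j<n$. Begin with $f_0=0$ and $\varepsilon_0=1/4$. For $n\ge1$, once $f_n$ is known, choose $\varepsilon_n\le\varepsilon_{n-1}/2$ so that every entire function within $2\varepsilon_n$ of $f_n$ on $\overline D(0,\rho_{n-1})$ satisfies these conditions too.

**Choice of $X_n$.** For $n=0$, put $X_0=\{b_0\}$ and $T=\overline{B_0}$.

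For $n\ge1$, let $P=f_n^n$, a nonconstant polynomial. Choose $s\in(r_n,r_n+1)$ such that $P$ has no critical value of modulus $s$. Let $W_n$ be the component of $P^{-1}(D(0,s))$ containing $\overline D(0,6)$. It is a Jordan domain, and
$$f_n^i(\overline{W_n})\subset D(0,\rho_i)\qquad(0\le i\le n).\tag{2}$$
Indeed, (2) holds for $i=n$. If it holds for $i+1$, then the connected set $f_n^i(\overline{W_n})$ avoids $\{|z|=\rho_i\}$ and contains $f_n^i(0)\in D(0,r_i)$, so it holds for $i$.

Choose $\eta\in(0,s-r_n)$ so small that the annulus $Y=\{s-\eta\le|z|\le s\}$ contains no critical value of $P$, and every lift under $P$ of a radial segment of $Y$ has diameter less than $1/n$. Each point of $\widetilde Y=\overline{W_n}\cap P^{-1}(Y)$ is joined to $\partial W_n$ by such a lift. So $P:\widetilde Y\to Y$ is a connected covering, of degree at most $d=\deg P$.

Let $\gamma$ be the path that goes straight from $P(b_0)\in B_n$ to $b_n$, then along the real axis to $s-\eta$, and then along the spiral
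$$t\mapsto(s-\eta+\eta t)e^{2\pi i d t},\qquad0\le t\le1.$$
Let $X_n\subset\overline{W_n}$ be a lift of $\gamma$ under $P$ starting at $b_0$. The spiral makes $d$ turns, so its lift meets every lifted radial segment crossing $\widetilde Y$. Therefore
$$\operatorname{dist}(z,X_n)<1/n\quad\text{for all }z\in\partial W_n.\tag{3}$$
Put $T=\overline{B_n}\cup\gamma$. This is a closed disc with an arc attached at one endpoint, so it is full.

**Choice of $f_{n+1}$.** Let $T'\subset D(0,r_n+2)$ be a full compact neighbourhood of $T$ disjoint from $\overline D(0,\rho_{n-1})$. By (2), there is $\varepsilon\in(0,\varepsilon_n/2)$ such that every entire $h$ within $2\varepsilon$ of $f_n$ on $\overline D(0,\rho_{n-1})$ satisfies $h^i(X_n)\subset D(0,\rho_{n-1})$ for $i<n$, and $h^n(X_n)\subset T'$.

By Runge's theorem there is a polynomial $g$ with
$$|g-f_n|<\varepsilon\ \text{ on }\overline D(0,\rho_{n-1}),\qquad|g-b_{n+1}|<\tfrac12\ \text{ on }T'.$$
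Choose $r_{n+1}>\max\{M(r_n,g)+1,\ b_{n+1}+2\}$, and put
$$f_{n+1}(z)=g(z)+(2z/\rho_n)^N.$$
As $N\to\infty$, the last term tends uniformly to $0$ on $\overline D(0,r_n+2)$ and to $\infty$ on $\{|z|=\rho_n\}$. So for large $N$, the polynomial $f_{n+1}$ satisfies $(C_n)$ and is within $\varepsilon_n$ of $f_n$ on $\overline D(0,\rho_{n-1})$. This completes the induction.

**The limit.** The $f_n$ converge to an entire function $f$ satisfying every $(C_j)$, with $|f|\le1/2$ on $\mathbb D$. We have $|f'(b_n)|\le1$ with $b_n\to\infty$, and $|f(z)|>|z|^2$ on the circles $|z|=\rho_n$. Hence $f$ is transcendental.

The discs $B_n$, and therefore the continua $X_n$, lie in $F(f)$. Let $U$ be the Fatou component containing $B_0$. It is escaping and contains every $X_n$. Since $f^n(B_0)\subset B_n$, (F3) shows that $U$ is simply connected.

Suppose that a path $\Gamma\subset U$ joins $b_0$ to $\{|z|=\rho_0\}$. By induction, $f^n(\Gamma)$ meets $\{|z|=\rho_n\}$ for every $n$. Since $f^n(b_0)\in B_n$ and $\rho_n>b_n^2$, this contradicts Lemma 4. So $U$ is bounded, and, being escaping, it is wandering.

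Let $K=\operatorname{fill}(\overline U)$. Every path from $D(0,6)$ to $\{|z|=\rho_0\}$ meets each $\partial W_n$, so by (3) it meets $\overline U$. Hence $D(0,6)\subset\operatorname{int}K$. This disc contains $b_0=3\in U$, and also the point $0$, whose orbit is bounded. It therefore meets $\partial U$, and $\partial U\ne\partial K$. ∎

## 4. Proof of Theorem 2

The function will be a sparse infinite product, as in [Ba2]. The orbit of $K$ passes close to critical points lying between multiply connected wandering domains, a mechanism due to Bergweiler [Be2]. Isolating $K$ by surrounding curves follows an idea of [MRW2].

Most factors are linear, and we call them *standard*. After a long run of standard factors we can afford one *special* factor, which applies an arbitrary polynomial to the image of $K$ without affecting the asymptotic growth.

Throughout, $n_0$ is a sufficiently large absolute constant and $n\ge n_0$.

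### 4.1. A family of products

A *scheme* is a sequence of *blocks* $(H_n,m_n)$, where $H_n$ is a nonconstant polynomial and $m_n\ge1$ is an integer. With $d_{n_0}=n_0$ and $d_{n+1}=d_n+\deg H_n$, we require
$$d_{n+1}\le n+1+\sqrt{n+1},\qquad H_n^{-1}(0)\subset\overline D(1,\tfrac14),\qquad1\le|H_n(0)|\le e^{\sqrt n}.\tag{4}$$
In particular, $d_n\ge n$ and $\deg H_n\le2\sqrt n$. Put
$$Q_n=H_n/H_n(0),\qquad g_n(x)=x^{d_n}H_n(x),\qquad t_{n_0}=0,\qquad t_{n+1}=t_n+m_n+1.$$

We define points $z_t$ and monomials $P_n$, starting from $z_0=\exp(10^{n_0})$ and $P_{n_0}(z)=z^{n_0}$. Write $a_n=z_{t_n}$, let $P_{n+1}$ be the leading term of $P_n(z)Q_n(z/a_n)$, and set
$$z_{t_n+1}=P_n(a_n)/H_n(0),\qquad z_{t+1}=P_{n+1}(z_t)\quad(t_n<t<t_{n+1}).$$
The leading coefficient of $Q_n$ has modulus at least $(4/5)^{\deg Q_n}$. By induction, $|P_{n+1}(z)|\ge|z|^{n_0}$ for $|z|\ge2|a_n|$, and
$$|z_{t+1}|\ge|z_t|^{10},\qquad|a_n|\ge\exp(10^n).\tag{5}$$

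The function associated with the scheme is
$$f(z)=z^{n_0}\prod_{n\ge n_0}Q_n(z/a_n).$$
By (4), $|Q_n(x)-1|\le n|x|$ for $|x|\le1/n$. Likewise, for $|x|\ge n$, the value $Q_n(x)$ equals its leading term up to a relative error of at most $n/|x|$. So $f$ is transcendental entire, and the product converges locally uniformly, *uniformly over all schemes*.

For $t_n\le t<t_{n+1}$ and $\frac12\le|x|\le2$, we have
$$\left|\frac{f(z_tx)}{z_{t+1}}-h_t(x)\right|\le e^{-4^n}|h_t(x)|,\qquad h_t(x)=\begin{cases}g_n(x),&t=t_n,\\x^{d_{n+1}},&t>t_n.\end{cases}\tag{6}$$
To see this, replace each factor with $t_j<t$ by its leading term, and each factor with $t_j>t$ by $1$. The result is $z_{t+1}h_t(x)$. The individual relative errors are at most $2j|z_t|^{-9/10}$ and $2j|a_j|^{-9/10}$ respectively, and (5) gives (6).

**Lemma 5.** *Each annulus $A_t=\{2|z_t|<|z|<|z_{t+1}|/2\}$ lies in a multiply connected Fatou component of $f$.*

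*Proof.* Let $t_n\le t<t_{n+1}$. For $|x|\in\{\frac12,2\}$, (4) gives $\log|h_t(x)|=n\log|x|+O(\sqrt n)$, and the same holds for $h_{t+1}$. By (6),
$$3|z_{t+1}|\le|f|\le e^n|z_{t+1}|\qquad\text{and}\qquad e^{-n}|z_{t+2}|\le|f|\le|z_{t+2}|/3$$
on the inner and outer boundary of $A_t$ respectively. As $f$ has no zeros in $\overline{A_t}$, the maximum and minimum principles give $f(A_t)\subset A_{t+1}$. So $A_t$ lies in an escaping Fatou component, and it surrounds the fixed point $0$. ∎

### 4.2. Rescaled coordinates

Put $\sigma_n=2^n/n$ and $\delta_{n_0}=e^{-\sigma_{n_0}}$. From now on, each $H_n$ comes with a number $\gamma_n$ satisfying
$$e^{-2^n}\le\gamma_n\le d_n^2\delta_n^2.\tag{7}$$
We take $m_n$ to be the largest integer with $d_{n+1}^{m_n}\gamma_n\le e^{-\sigma_{n+1}}$, and put $\delta_{n+1}=d_{n+1}^{m_n}\gamma_n$. Since $2\sigma_n-\sigma_{n+1}=2^{n+1}/(n(n+1))$, we obtain
$$\frac{e^{-\sigma_n}}{d_n}<\delta_n\le e^{-\sigma_n},\qquad\frac{\delta_{n+1}}{\gamma_n}\ge\exp(2^n/n^2),\qquad m_n\ge2^n/n^3.\tag{8}$$

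**Lemma 6.** *The function of any such scheme satisfies the growth bound in Theorem 2(d).*

*Proof.* Let $|a_n|\le r<|a_{n+1}|$ and $|z|=r$. For $j\le n+1$ we have $|Q_j(z/a_j)|\le(1+2r/|a_j|)^{\deg Q_j}\le r^{\deg Q_j}$. The product of the remaining factors is bounded. Hence
$$\log M(r,f)\le d_{n+2}\log r+O(1)=(1+o(1))\,n\log r.$$
By (5) and (8), $\log\log r\ge m_{n-1}\ge2^{n-1}/n^3$. So $\log_3r\ge(1-o(1))\,n\log2$. ∎

The map $\chi_n(w)=a_ne^{\delta_nw}$ is univalent on $\{|w|<\pi/\delta_n\}$. Using the principal logarithm, put
$$R_n(w)=\gamma_n^{-1}\log g_n(e^{\delta_nw}).$$
Let $G_n$ be the open set where $|\delta_nw|<\frac12$, $|g_n(e^{\delta_nw})-1|<\frac12$ and $|\delta_{n+1}R_n(w)|<3$.

**Lemma 7.** *There is a holomorphic function $F_n$ on $G_n$ with*
$$f^{m_n+1}\circ\chi_n=\chi_{n+1}\circ F_n,\qquad|F_n-R_n|\le e^{-3^n}.$$
*Moreover, $\frac12<|f^j(\chi_n(w))/z_{t_n+j}|<2$ for $w\in G_n$ and $0\le j\le m_n$.*

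*Proof.* Write $d=d_{n+1}$ and $u_0=\delta_nw$. As long as the preceding $u_j$ have modulus less than $\frac12$, (6) gives $f^j(\chi_n(w))=z_{t_n+j}e^{u_j}$, where
$$u_1=\gamma_nR_n(w)+e_1,\qquad u_{j+1}=du_j+e_{j+1}.$$
Here the $e_j$ are holomorphic in $w$, with $|e_j|\le2e^{-4^n}$. Thus
$$|u_j-d^{j-1}\gamma_nR_n(w)|\le4d^{j-1}e^{-4^n}\le d^{j-1}\gamma_ne^{-3^n}.$$
For $1\le j\le m_n$ this gives $|u_j|\le4/d<\frac12$, so the induction continues up to $j=m_n+1$. Put $F_n=u_{m_n+1}/\delta_{n+1}$. ∎

Although $F_n$ depends on the whole scheme, $R_n$, $\chi_n$ and $\chi_{n+1}$ depend only on the blocks of index at most $n$.

### 4.3. Standard blocks

Write $d=d_n$ and $\delta=\delta_n$. The *standard block* is given by
$$\gamma_n=\tfrac12d(d+1)\delta^2,\qquad\kappa=d-\frac{\gamma_n}{2\delta},\qquad H_n(x)=1-\kappa(x-1).$$
Whatever the earlier blocks are, it satisfies (4) and (7). For small $d|u|$,
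$$\log g_n(e^u)=(d-\kappa)u-\tfrac12\kappa(\kappa+1)u^2+O(d^3|u|^3).$$
Therefore
$$R_n(w)=\tfrac12w-w^2\bigl(1+O(d\delta(1+|w|))\bigr),$$
with absolute implied constants. Put $\Lambda_n=(2/\delta_{n+1})^{1/2}$. By (8),
$$d\delta\Lambda_n\le2(\gamma_n/\delta_{n+1})^{1/2}\le2\exp(-2^{n-1}/n^2).$$
Consequently $\overline D(0,\Lambda_n)\subset G_n$, and Lemma 7 gives
$$\bigl|F_n(w)-(\tfrac12w-w^2)\bigr|\le8^{-n}\max\{1,|w|^2\}\qquad(|w|\le\Lambda_n).\tag{9}$$

Let $B=D(0,1/10)$. By (9), $F_n(B)\subset B$ and $F_n'(w)=\frac12-2w+O(8^{-n})$ on $B$. In particular $\operatorname{Re}F_n'>0$ on $B$, so $F_n$ is univalent there. The next lemma is a version of Koenigs' linearisation argument.

**Lemma 8.** *Suppose that the blocks $\nu,\dots,n-1$ are standard. For $\nu\le j\le n$ put $\Theta_j=2^{j-\nu}F_{j-1}\circ\dots\circ F_\nu$. Then*
$$|\Theta_n-\Theta_j|\le9\,(8/9)^{j-\nu}\quad\text{on }B.$$
*If all blocks from $\nu$ onwards are standard, then $\lim\Theta_n$ is univalent on $B$.*

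*Proof.* Let $w_0\in B$ and $w_{i+1}=F_{\nu+i}(w_i)$. By (9) and induction, $|w_i|\le(2/3)^i/10$. Hence
$$|2^{i+1}w_{i+1}-2^iw_i|\le2^{i+1}\bigl(|w_i|^2+8^{-\nu-i}\bigr)\le(8/9)^i,$$
which gives the estimate. The derivative of the limit is the convergent product $\prod_i\bigl(1-4w_i+O(8^{-\nu-i})\bigr)\neq0$. So the limit is univalent by Hurwitz's theorem. ∎

### 4.4. Special blocks

Fix the blocks of index less than $\nu$, and a polynomial $p$ of degree $N\ge2$. Let the blocks $\nu,\dots,n-1$ be standard. Write $d=d_n$ and $\varepsilon=2^{\nu-n}\delta_n$. Let $T$ be the Taylor polynomial of order $N$ at $y=0$ of
$$(1+y)^{-d}\bigl(1+\varepsilon^Np(y/\varepsilon)\bigr).$$
The *special block* for $p$ at index $n$ is given by
$$\gamma_n=\varepsilon^N,\qquad H_n(1+y)=T(y)+d^{N+2}y^{N+1}.$$

**Lemma 9.** *For all large $n$, this block satisfies (4) and (7). Moreover, uniformly in the choice of the later blocks:*

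(i) *$F_n(2^{\nu-n}w)\to p(w)$ locally uniformly in $\mathbb C$ as $n\to\infty$;*

(ii) *for large $n$, $f$ maps the circle $\{|z/a_n-1|=1/d_n\}$ into $A_{t_n+1}$.*

*Proof.* Implied constants may depend on $p$ and $\nu$. The coefficient of $y^j$ in $T$ is $O(d^j)$. So
$$H_n(1+y)=d^{N+2}\bigl(y^{N+1}+O(d^{-2})\bigr)\qquad(|y|\le1).$$
Thus $|H_n(0)|\sim d^{N+2}$, and by Rouché's theorem all zeros of $H_n$ lie in $D(1,\frac14)$ for large $n$. Also, $d_{n+1}-(n+1)=d_\nu-\nu+N$ is independent of $n$. This proves (4). Condition (7) holds because $\varepsilon\le\delta_n$ and $\log(1/\varepsilon)=o(2^n)$.

On $|y|=1/d$ we have $|H_n(1+y)|=d+O(1)$, so $d/5\le|g_n(1+y)|\le3d$ for large $n$. Together with (5) and (6), this proves (ii).

The polynomial $g_n(1+y)-1-\varepsilon^Np(y/\varepsilon)$ vanishes to order at least $N+1$ at $0$, and is $O(d)$ on $|y|=1/d$. By the Schwarz lemma it is $O(d^{N+2}|y|^{N+1})$ for $|y|\le1/d$. Take $y=e^{\varepsilon w}-1$ with $w$ bounded. Since $d^{N+2}\varepsilon\to0$,
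$$g_n(e^{\varepsilon w})=1+\gamma_n\bigl(p(w)+o(1)\bigr).$$
So $2^{\nu-n}w\in G_n$ for large $n$, and (i) follows from Lemma 7. ∎

### 4.5. Choosing the scheme

The conclusions of Theorem 2 are invariant under affine conjugation, so we may assume that $K\subset\chi_{n_0}(B)$.

We choose indices $n_0=\nu_0<\nu_1<\cdots$ and open neighbourhoods $V_k$ of $K$. The blocks of index $\nu_k-1$, $k\geq 1$, will be special, and all others standard. At stage $k$ the blocks of index less than $\nu=\nu_k$ have been chosen, and the following holds.

**$(I_k)$** *However the scheme is continued, $f^{t_\nu}$ maps $V_k$ univalently into $\chi_\nu(B)$.*

For $k=0$, take $V_0=\chi_{n_0}(B)$. Now assume $(I_k)$.

**Step 1: the limiting shape.** Let $\mathcal F_n$ be the set of functions of those continuations in which the blocks $\nu,\dots,n-1$ are standard. For $f\in\mathcal F_n$ put
$$\Psi_n^f=2^{n-\nu}\chi_n^{-1}\circ f^{t_n}=\Theta_n\circ\chi_\nu^{-1}\circ f^{t_\nu}\quad\text{on }V_k.$$
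Let $f_*$ be the function of the continuation by standard blocks only. By Lemma 8, $\Psi=\lim\Psi_n^{f_*}$ is univalent on $V_k$. We claim that, as $n\to\infty$,
$$\Psi_n^f\to\Psi\ \text{ locally uniformly on }V_k,\text{ uniformly over }f\in\mathcal F_n.\tag{10}$$
Indeed, the members of $\mathcal F_n$ tend locally uniformly to $f_*$, because the products converge uniformly over all schemes. So $\Psi_j^f\to\Psi_j^{f_*}$ for each fixed $j$. By Lemma 8, both $|\Psi_n^f-\Psi_j^f|$ and $|\Psi-\Psi_j^{f_*}|$ are at most $9(8/9)^{j-\nu}$. This proves (10).

**Step 2: the polynomial.** Choose an open set $O_k$ with $K\subset O_k\Subset V_k$, contained in the $2^{-k}$-neighbourhood of $K$. The set $\Psi(K)$ is full, since fullness of a planar compact set is a topological invariant. By Hilbert's lemniscate theorem [R, Theorem 5.5.8], there is a polynomial $q$ with $|q|<1$ on $\Psi(K)$ and $|q|>1$ outside $\Psi(O_k)$.

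Choose open sets with $K\subset V_{k+1}\Subset O'\Subset O_k$ and $|q|<1$ on $\Psi(\overline{O'})$. Choose $c>0$ with $|c\Psi|<1/20$ on $O'$. By Hurwitz's theorem there is $\tau\in(0,1/20)$ such that every holomorphic function within $\tau$ of $c\Psi$ on $O'$ is injective on $V_{k+1}$.

Put $p(w)=cw+q(w)^j$, where $j\ge2$ is so large that
$$|q^j|<\tau/2\ \text{ on }\Psi(O'),\qquad|p|>11\ \text{ on }\Psi(\partial O_k).$$

**Step 3: waiting.** For a large $n$, use standard blocks at the indices $\nu,\dots,n-1$ and the special block for $p$ at index $n$. Put $\nu_{k+1}=n+1$. If $n$ is large enough, then by (10) and Lemma 9(i), every continuation satisfies
$$f^{t_{n+1}}=\chi_{n+1}\circ\Phi\ \text{ on }\overline{O_k},\qquad\text{where }\Phi=F_n\circ(2^{\nu-n}\Psi_n^f)\text{ and }|\Phi-p\circ\Psi|<\tau/2.$$
This gives $(I_{k+1})$ and, for large $n$,
$$f^{t_{n+1}}(\partial O_k)\subset\chi_{n+1}\bigl(\{10<|w|<3/\delta_{n+1}\}\bigr).\tag{11}$$
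We also take $n$ so large that Lemma 9(ii) applies and
$$5^{2^{n-\nu}}\ge1/\delta_n.\tag{12}$$
This is possible because $\log(1/\delta_n)=o(2^n)$. The induction is complete.

### 4.6. Verification

Let $f$ be the function of the resulting scheme. Part (d) is Lemma 6.

By construction, $f^{t_n}(K)\subset\chi_n(B\cap G_n)$ for every $n$. So Lemma 7 gives
$$f^t(K)\subset\{|z_t|/2<|z|<2|z_t|\}\qquad(t\ge0).\tag{13}$$
Together with the statements $(I_k)$, this proves (a). It also shows that $\operatorname{int}K\subset F(f)$.

**Lemma 10.** *If a connected set $C$ meets $K$ and is not contained in $K$, then $f^t(C)\cap A_t\ne\emptyset$ for some $t$.*

*Proof.* For some $k$, the set $C$ meets $\partial O_k$. Put $\nu=\nu_{k+1}$, and let $n'=\nu_{k+2}-1$ be the next special index.

Each set $C_n=f^{t_n}(C)$ is connected and meets $\chi_n(B)$. The Jordan curves
$$\Gamma_n(s)=\chi_n(\{|w|=s\}),\qquad1\le s\le3/\delta_n,$$
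are nested around $\chi_n(B)$. So if $C_n$ meets one of them, it meets all the smaller ones.

We claim that, for $\nu\le n\le n'$, the set $C_n$ meets $\Gamma_n(s_n)$, where
$$s_n=\min\{2\cdot5^{2^{n-\nu}},\ 1/\delta_n\}.$$
For $n=\nu$ this follows from (11). Suppose that it holds for some $n<n'$. Block $n$ is standard, so $\delta_{n+1}\ge\gamma_n\ge2\delta_n^2$, and hence $s_{n+1}\le s_n^2/2$. Thus $s=\sqrt{2s_{n+1}}$ satisfies $10\le s\le\min\{s_n,\Lambda_n\}$. So $C_n$ contains a point $\chi_n(w)$ with $|w|=s$. By (9),
$$s_{n+1}\le|F_n(w)|\le3s_{n+1}\le3/\delta_{n+1}.$$
As $\chi_{n+1}(F_n(w))\in C_{n+1}$, the claim follows for $n+1$.

For $n=n'$, (12) gives $s_n=1/\delta_n$. We have $|z/a_n-1|>1/4$ on $\Gamma_n(1/\delta_n)$, and $|z/a_n-1|<1/d_n$ on $\chi_n(B)$. So $C_n$ meets the circle in Lemma 9(ii), and we may take $t=t_n+1$. ∎

*Proof of (b).* Suppose that $\zeta\in\partial K$ is the centre of a disc in $F(f)$. By Lemmas 10 and 5, some iterate of this disc lies in a multiply connected Fatou component. By (F3) and (13), $F(f)$ contains $\{|z_t|/2\le|z|\le2|z_t|\}$ for all large $t$. It also contains every $A_t$, so $J(f)$ is bounded. This contradicts (F1), and hence $\partial K\subset J(f)$.

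Each component of $\operatorname{int}K$ is therefore a Fatou component. It is bounded and escaping, hence wandering.

*Proof of (c).* Let $C$ be a component of $J(f)$ that meets $\partial K$. No iterate of $C$ meets any $A_t$. By Lemma 10, $C\subset K\cap J(f)=\partial K$. Since $\partial K\subset J(f)$, this proves (c) and completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

Slow growth gives a long range of radii on which $f$ expands in logarithmic coordinates. The images of a disc in a simply connected Fatou component must therefore be extremely small on entering this range. We show that $f$ has too few critical points to produce that much contraction.

After conjugating by a translation, assume that $0\in J(f)$. Let $\zeta$ be a point of a simply connected Fatou component whose orbit $\zeta_j=f^j(\zeta)$ is unbounded. By Lemma 4, the functions $f^j/\zeta_j$ are equicontinuous at $\zeta$. So there is a disc $\Delta$ centred at $\zeta$ on which
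$$u_j:=\log(f^j/\zeta_j)\quad\text{satisfies}\quad|u_j|\le1/10\quad\text{for all }j.\tag{14}$$

Suppose that the theorem fails. Then there are $c\in(0,1/\log2)$ and arbitrarily large $R$ with
$$\log M(R)\le c\,\ell\log R,\qquad\ell=\log_3R.$$
Fix $\theta\in(0,1)$ with $c'=c/(1-\theta)<1/\log2$, and put $q=c'\ell$. All statements below are for sufficiently large such $R$.

**Step 1: a long monomial range.** Write $f(z)=\sum b_kz^k$. For $r\le R^\theta$ and $k>q$, Cauchy's estimate gives
$$|b_k|r^k\le R^{c\ell-(1-\theta)k}<1.$$
So on the interval $I=[\exp\sqrt{\log R},\,R^\theta]$, the central index (the largest $k$ maximising $|b_k|r^k$) is at most $q$.

The central index is nondecreasing and tends to infinity with $r$. In the variable $\log\log r$, the interval $I$ has length $e^\ell/2+\log\theta$. Hence there are $[r_1,r_2]\subset I$ and an integer $\nu$ with $3\le\nu\le q$ such that $|b_\nu|r^\nu$ is a maximal term throughout $[r_1,r_2]$, and
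$$\log\log r_2-\log\log r_1\ge e^\ell/(3q).$$

Put $\rho=100r_1$ and $\rho'=r_2/100$. For $\rho\le|z|\le\rho'$ we have $|b_kz^k|\le100^{-|k-\nu|}|b_\nu z^\nu|$ for all $k$. So, for these $z$,
$$\left|\frac{f(z)}{b_\nu z^\nu}-1\right|\le\frac2{99},\qquad\left|\frac{zf'(z)}{f(z)}-\nu\right|\le1,\qquad|z|^2\le|f(z)|\le|z|^{\nu+1}.\tag{15}$$
The last bounds hold because the maximal term grows faster than every power of $|z|$ and the $b_k$ are bounded. By the argument principle, $f$ has exactly $\nu-1$ critical points in $D(0,\rho')$, counted with multiplicity.

**Step 2: the image of $\Delta$ is small on entry.** Let $N\ge1$ be the first time with $|\zeta_N|\ge2\rho$. Then $|\zeta_N|\le M(2\rho)\le(2\rho)^{\nu+1}$. Put $L=\lfloor e^\ell/\ell^2\rfloor$.

In the range (15), each application of $f$ increases $\log\log|z|$, by at most $\log(q+1)$. Since $(L+1)\log(q+1)=o(e^\ell/q)$,
$$2\rho\le|\zeta_j|\le\rho'/2\qquad(N\le j\le N+L).$$
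Write $\psi(z)=zf'(z)/f(z)$. For these $j$ and $z\in\Delta$,
$$u_{j+1}(z)=\int_0^{u_j(z)}\psi(\zeta_je^s)\,ds,$$
because both sides are continuous logarithms of $f^{j+1}/\zeta_{j+1}$ vanishing at $\zeta$. By (15), $|u_{j+1}|\ge(\nu-1)|u_j|\ge2|u_j|$. So (14) gives $|u_N|\le2^{-L}/10$, and
$$h:=2\,(f^N/\zeta_N-1)\quad\text{satisfies}\quad|h|\le2^{-L}\ \text{ on }\Delta.\tag{16}$$

**Step 3: a degree bound.** Let $V_N=D(\zeta_N,|\zeta_N|/2)$, which lies in $\{\rho<|z|<\rho'\}$. For $j<N$, let $V_j$ be the component of $f^{-1}(V_{j+1})$ containing $\zeta_j$.

Since $|f|>\rho'$ on $\{|z|=\rho'\}$, every $V_j$ lies in $D(0,\rho')$. Thus $f:V_j\to V_{j+1}$ is proper, and $V_j$ is simply connected by the maximum principle.

The $V_j$ are pairwise disjoint. Otherwise some point of $V_N$ would return to $V_N$ along an orbit in $D(0,\rho')$. By (15), the modulus is at least squared at each step of this orbit. This is impossible, as moduli in $V_N$ differ by a factor less than $3$.

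If $V_j$ contains $c_j$ critical points, then $f:V_j\to V_{j+1}$ has degree $1+c_j\le2^{c_j}$. Since $\sum c_j\le\nu-1$, the proper map $h:V_0\to\mathbb D$ has degree $m\le2^q$.

**Step 4: contradiction.** Let $\varphi:\mathbb D\to V_0$ be a Riemann map with $\varphi(0)=\zeta$. The domain $V_0$ omits $\zeta_1$. So by (1) there is $s\in(0,1)$, independent of $R$, with $\varphi(\overline D(0,s))\subset\Delta$.

The map $h\circ\varphi$ is a Blaschke product of degree $m$. If its zeros are $\alpha_1,\dots,\alpha_m$, then $|h(\varphi(w))|\ge2^{-m}\prod_i|w-\alpha_i|$. A monic polynomial of degree $m$ has modulus at least $s^m$ somewhere on $|w|=s$. Together with (16), this gives $(s/2)^m\le2^{-L}$. Therefore
$$\lfloor e^\ell/\ell^2\rfloor=L\le\frac{\log(2/s)}{\log2}\,e^{(c'\log2)\,\ell}.$$
Since $c'\log2<1$, this fails for large $\ell$. ∎

## References

[Ba1] I. N. Baker, *The domains of normality of an entire function*, Ann. Acad. Sci. Fenn. Math. 1 (1975), 277–283.

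[Ba2] I. N. Baker, *An entire function which has wandering domains*, J. Austral. Math. Soc. Ser. A 22 (1976), 173–176.

[Be1] W. Bergweiler, *Iteration of meromorphic functions*, Bull. Amer. Math. Soc. 29 (1993), 151–188.

[Be2] W. Bergweiler, *An entire function with simply and multiply connected wandering domains*, Pure Appl. Math. Q. 7 (2011), 107–120.

[BRS] W. Bergweiler, P. J. Rippon, G. M. Stallard, *Multiply connected wandering domains of entire functions*, Proc. Lond. Math. Soc. 107 (2013), 1261–1301.

[BT] L. Boc Thaler, *On the geometry of simply connected wandering domains*, Bull. Lond. Math. Soc. 53 (2021); arXiv:2012.13284.

[DPU] K. Drach, L. Pardo-Simón, B. Učakar, *Bounded-orbit wandering domains do not exist*, arXiv:2609.30103.

[EL] A. Eremenko, M. Lyubich, *Examples of entire functions with pathological dynamics*, J. London Math. Soc. 36 (1987), 458–468.

[EMR] V. Evdoridou, D. Martí-Pete, L. Rempe, *Wandering dynamics of transcendental functions*, arXiv:2602.09952.

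[GP] A. Glücksam, L. Pardo-Simón, *Simply connected wandering domains of small order entire functions*, arXiv:2511.23343.

[MRW1] D. Martí-Pete, L. Rempe, J. Waterman, *Eremenko's conjecture, wandering Lakes of Wada, and maverick points*, J. Amer. Math. Soc. (2025); arXiv:2108.10256.

[MRW2] D. Martí-Pete, L. Rempe, J. Waterman, *Bounded Fatou and Julia components of meromorphic functions*, Math. Ann. (2025); arXiv:2204.11781.

[PRW] N. Prochorov, L. Rempe, J. Waterman, *Absence of bounded-orbit wandering domains*, arXiv:2609.28279.

[R] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[S] D. J. Sixsmith, *Simply connected fast escaping Fatou components*, Pure Appl. Math. Q. 8 (2012).
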